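\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Prob}{\operatorname{Prob}}
\newenvironment{newenum}{\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]}{\end{enumerate}}

\begin{document}

\title[Halphen's problem over an arbitrary field]{Halphen's problem over an arbitrary field and a uniform Bertini theorem for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H50, 14G15, 11G20, 11E25}
\keywords{Degree and genus of space curves, Bertini theorems over finite fields, Cauchy's lemma}

\begin{abstract}
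In this article, we consider the degrees and genera of smooth space curves over a field that need not be algebraically closed. We prove that there is an absolute constant $d_0$ such that, over every field, the smooth geometrically connected curves of degree $d\ge d_0$ in $\PP^3$ have exactly the genera listed by Halphen, Gruson and Peskine over $\mathbb{C}$. The main tool is a Bertini theorem for curves on a surface over a finite field, whose degree threshold depends neither on the size of the field nor on its characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The question of which pairs $(d,g)$ are the degree and the genus of a smooth curve in $\PP^3$ goes back to Halphen's memoir \cite{Hal} of 1882. A plane curve has genus $(d-1)(d-2)/2$, and a curve on an irreducible quadric has genus $(a-1)(b-1)$ for some positive integers with $a+b=d$. Halphen found that all other curves satisfy
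$$
g\le \frac{d(d-3)}{6}+1,
$$
and he claimed that every genus in this range occurs. His construction was incorrect, and the claim was proved a century later by Gruson and Peskine \cite{GP}, using smooth cubic surfaces and quartic surfaces with a double line. We refer to Hartshorne's report \cite{H2} for the history and for algebraically closed fields of positive characteristic, and to Mori \cite{M} for curves on smooth quartics.

These constructions take a general member of a linear system on a suitably general surface. Over a finite field neither choice need be possible. The purpose of this article is to show that, in large degree, the answer to Halphen's problem is nevertheless the same over all fields. By a {\em curve} over a field $k$, without further qualification, we mean a smooth projective geometrically connected curve defined over $k$.

\begin{thm}\label{main}
There is an absolute constant $d_0$ with the following property. Let $k$ be any field, and let $d\ge d_0$ and $g\ge0$ be integers. Then $\PP^3_k$ contains a curve of degree $d$ and genus $g$ if and only if one of the following holds:
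\begin{newenum}
\item $g=(d-1)(d-2)/2$,
\item $g=(a-1)(b-1)$ for some positive integers $a,b$ with $a+b=d$,
\item $g\le d(d-3)/6+1$.
\end{newenum}
\end{thm}

The curves of large genus will be found on planes, quadrics and cubics. Almost all of the others will be found on an auxiliary rational surface and then embedded in $\PP^3$ by a second line bundle. For this last step the curve must not have too many points over small fields. We say that a curve over $\FF_q$ is {\em sparse} if, for every $e\ge1$, it has at most $3q^{6e/5}$ geometric points of degree $e$ over $\FF_q$. The heart of the article is the following theorem.

\begin{thm}\label{bertini}
For every $c\ge1$ there is an integer $n_0=n_0(c)$ with the following property. Let $k$ be any field, let $X\subset\PP^N_k$ be a smooth geometrically connected projective surface of degree at most $c$, and let $H$ be its hyperplane class. Let
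$$
D=nH+B,
$$
where $n\ge n_0$, the line bundle $B$ is globally generated, and $D\cdot H\le n^{9/8}$. Then $|D|$ contains a curve over $k$. If $k$ is finite, this curve can be chosen to be sparse.
\end{thm}

\begin{rmk}\leavevmode
\begin{newenum}
\item Smooth hypersurface sections of large degree over a fixed finite field were constructed by Gabber \cite{G} and Poonen \cite{P}. Poonen's sieve was made effective by Bucur and Kedlaya \cite{BK}, and it was extended to more general linear systems by Erman and Wood \cite{EW}. Our proof is built on this sieve.

\item As far as we know, the uniformity in Theorem \ref{bertini} is new even for $B=0$. The known estimates for singular points of high degree use $p$-th powers, where $p$ is the characteristic, and they need $n$ to be larger than $p$. Avoiding the dual variety by counting points, as in Ballico \cite{B}, needs $q$ to be of order $n^2$ at least. We cover the fields in between by controlling all singular points of degree up to $n^{7/5}$, with the help of the linear version of Kneser's theorem due to Hou, Leung and Xiang \cite{HLX}.

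\item The constant $d_0$ is effective, but we have not computed it. The finitely many degrees $d<d_0$ are not settled here, and we do not know whether Theorem \ref{main} has any exception in small degree.
\end{newenum}
\end{rmk}

To apply Theorem \ref{bertini}, we need divisor classes that are defined over the prime field, have a prescribed genus, and lie deep inside the ample cone. On a blow-up of the plane, the genus is governed by the sum of the multiplicities and the sum of their squares. We control both by the following classical result (see \cite{N}).\\[5pt]
\noindent{\bf Cauchy's Lemma.}
{\em If $a$ and $b$ are odd positive integers with $b^2<4a$ and $3a<b^2+2b+4$, then the system
$$
a=x_1^2+x_2^2+x_3^2+x_4^2,\qquad b=x_1+x_2+x_3+x_4
$$
has a solution in non-negative integers.}\\[-5pt]

The article is arranged in the following way. Section \ref{prelim} fixes the notation and provides three general tools. In Section \ref{lemmas}, we prove the lemmas on embeddings, divisor classes and genus bounds that are needed for Theorem \ref{main}. Theorem \ref{bertini} is proved in Section \ref{secbertini}, and Theorem \ref{main} is deduced in Section \ref{secmain}.

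\section{Preliminaries and general tools}\label{prelim}

We write $\kb$ for an algebraic closure of $k$, and we use additive notation for line bundles. The {\em degree} of a closed or geometric point is the degree of its field of definition over $k$. The degree of a closed subset of $\PP^N_{\kb}$ is the sum of the degrees of all its irreducible components. With this convention, B\'ezout's inequality
\begin{equation}\label{bezout}
\deg(V\cap W)\le \deg V\cdot\deg W
\end{equation}
holds for all closed subsets $V$ and $W$ (see \cite[Example 12.3.1]{F}). A {\em random} element of a finite vector space is always uniformly distributed.

A line bundle $L$ on a projective $k$-variety $X$ is called {\em $n$-separating} if the restriction map $H^0(X_{\kb},L)\to H^0(Z,L|_Z)$ is surjective for every finite subscheme $Z\subset X_{\kb}$ of length at most $n$.

\begin{lem}\label{sep}\leavevmode
\begin{newenum}
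\item If $H$ is very ample and $B$ is globally generated, then $nH+B$ is $n$-separating.
\item Let $k=\FF_q$, let $L$ be $n$-separating, and let $Z\subset X$ be a finite $k$-subscheme of degree $\ell$. The restriction to $Z$ of a random section of $L$ takes any given value with probability at most $q^{-\min(\ell,n)}$. It is uniformly distributed if $\ell\le n$.
\end{newenum}
\end{lem}

\begin{proof}
A subscheme $Z$ of projective space of length at most $n$ imposes independent conditions on forms of degree $n$ (see \cite[Lemma 2.1]{P}), and the sections of $B$ generate $B|_Z$ as an $\cO_Z$-module. This gives (1). For (2), note that $Z_{\kb}$ has a subscheme of length $\min(\ell,n)$, so that the restriction map has at least this rank.
\end{proof}

We will also apply part (2) to $\cO(n)$ on $\PP^N$, that is, to polynomials of degree at most $n$ in affine coordinates. The next lemma isolates the induction on dimension used in \cite[Lemma 2.6]{P}.

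\begin{lem}\label{sieve}
Let $Y\subset\PP^N_{\kb}$ be a closed subset of dimension at most $r$ and degree at most $\Delta$, and let $S\subset Y(\kb)$. Let $\xi_0,\dots,\xi_r$ be independent random variables, each taking finitely many values. For $0\le i\le r$, let $W_i$ be a closed subset of degree at most $\Delta$ depending only on $\xi_0,\dots,\xi_i$. Assume that
$$
\Prob(y\in W_i\mid \xi_0,\dots,\xi_{i-1})\le\varepsilon
$$
for all $i$ and all $y\in S$. Then $W_0\cap\dots\cap W_r$ meets $S$ with probability at most $(r+1)\Delta^{r+1}\varepsilon$.
\end{lem}

\begin{proof}
Put $Y_0=Y$ and $Y_{i+1}=Y_i\cap W_i$. By \eqref{bezout}, $Y_i$ has at most $\Delta^{i+1}$ components. Given $\xi_0,\dots,\xi_{i-1}$, choose a point of $S$ on each component of $Y_i$ that meets $S$. The probability that $W_i$ contains one of the chosen points is at most $\Delta^{i+1}\varepsilon$. If this happens for no $i$, then by induction every component of $Y_i$ that meets $S$ has dimension at most $r-i$. Hence $Y_{r+1}\cap S=\emptyset$.
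\end{proof}

Let $K/k$ be an extension of finite fields. For non-zero $k$-subspaces $V,W\subset K$, let $VW$ be the span of all products $vw$. The {\em stabilizer} of $V$ is the subfield $\{x\in K\mid xV\subset V\}$. The theorem of Hou, Leung and Xiang \cite{HLX} states that
\begin{equation}\label{kneser}
\dim_k VW\ge\dim_k V+\dim_k W-\dim_k T,
\end{equation}
where $T$ is the stabilizer of $VW$. We need the following standard consequence.

\begin{lem}\label{growth}
Let $W\subset K$ be a $k$-subspace that contains $1$ and generates $K$ as a field. If $W^i\ne K$, then $\dim W^i\ge \frac{i}{2}\dim W$.
\end{lem}

\begin{proof}
Let $T$ be the stabilizer of $W^i$ and put $A=TW$, so that $A^i=W^i$. Since $T\subset W^i\ne K$, the field $T$ does not contain $W$. Thus $A$ is a $T$-vector space larger than $T$, and $\dim A\ge2\dim T$. For $2\le l\le i$, the stabilizer of $A^l$ is contained in $T$. Hence \eqref{kneser} gives $\dim A^l\ge\dim A^{l-1}+\frac12\dim A$, and the lemma follows.
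\end{proof}

\section{Lemmas}\label{lemmas}

All implied constants in this section are absolute, and so are the thresholds meant by ``sufficiently large''. We begin with embeddings into $\PP^3$. Sieve constructions of embeddings over finite fields go back to Nguyen \cite{Ng}. We need a version that is uniform in the curve, the line bundle and the field.

\begin{lem}\label{embed}
Let $d$ be sufficiently large. Let $C$ be a curve over $k$, assumed to be sparse if $k$ is finite. Let $L$ be an $n$-separating line bundle of degree $d$ on $C$, where $n\ge d^{1/21}$. Then four sections of $L$ embed $C$ in $\PP^3_k$.
\end{lem}

\begin{proof}
Embed $C$ by $|L|$, and let $Y$ be the union of its secant and tangent lines. This is a closed subset of dimension at most $3$. Its degree is at most $d^2$, as it is the closure of a linear projection of the join of two copies of $C$. We have to find $s_0,\dots,s_3\in H^0(C,L)$ that, as linear forms, have no common zero on $Y$. If $k$ is infinite, a general choice works. So let $k=\FF_q$, and choose the $s_i$ independently at random.

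Put $m=\lfloor n/8\rfloor$. For $y\in Y(\kb)$, let $\rho(y)$ be the dimension of the vector space spanned by the Galois conjugates of $y$. A random section vanishes at $y$ with probability $q^{-\rho(y)}$. By Lemma \ref{sieve}, the probability of a common zero $y\in Y$ with $\rho(y)>m$ is at most
\begin{equation}\label{highrank}
4d^8\,2^{-m}.
\end{equation}

Suppose that $\rho(y)\le m$, and let $Z_y$ be a minimal divisor on $C_{\kb}$ of degree $1$ or $2$ whose span $\langle Z_y\rangle$ contains $y$. There is a sum $Z$ of at most $m$ conjugates of $Z_y$ whose span contains all conjugates of $y$. Since $L$ is $(2m+2)$-separating, every Galois automorphism $\sigma$ satisfies
$$
\sigma y\in\langle Z\rangle\cap\langle\sigma Z_y\rangle=\langle Z\cap\sigma Z_y\rangle .
$$
By minimality $\sigma Z_y\subset Z$, so the points of $Z_y$ have degree at most $2m$. It therefore remains to arrange that, on the points of degree at most $2m$, the map $(s_0:\dots:s_3)$ is defined, injective and unramified.

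Let $Q$ be a large absolute constant, and let $\Sigma$ be the reduced divisor formed by the points of degree $e$ with $q^e\le Q$. Since $C$ is sparse, $\deg\Sigma\le 6Q^{6/5}$. The space $\PP^3$ has at least $q^3$ points of degree $1$, and at least $q^{3e}/2$ geometric points of degree $e$ for $e\ge2$. Both numbers are at least $3q^{6e/5}$. Hence the scheme $2\Sigma$ embeds in $\PP^3_k$. Fix four sections of the trivial bundle $L|_{2\Sigma}$ that give such an embedding, and let $\Omega$ be the event that the $s_i$ restrict to them. If $\Sigma\ne0$ then $q\le Q$. Thus $\Prob(\Omega)$ is bounded below by a positive number depending only on $Q$.

Now condition on $\Omega$. Let $P$ be a geometric point of degree $e\le2m$ with $q^e>Q$. Using a local trivialization and a local parameter, let $v(P),v'(P)\in\FF_{q^e}^4$ be the value and the derivative of $(s_0,\dots,s_3)$ at $P$. Since $2\deg\Sigma+4m\le n$, Lemma \ref{sep} gives the following estimates.
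\begin{newenum}
\item The vectors $v(P)$ and $v'(P)$ are dependent with probability at most $2q^{-3e}$.
\item Let $P'$ be a point of degree at most $e$ that is not conjugate to $P$. The probability that $v(P')\neq0$ and $v(P)$ is a multiple of $v(P')$ is at most $q^{-3e}$. There are at most $6q^{6e/5}$ such points $P'$.
\item If $P$ has the same image as a different conjugate of $P$, then this image is defined over a proper subfield of $\FF_{q^e}$. There are at most $4q^{3e/2}$ such points in $\PP^3$, so this has probability at most $4q^{-3e/2}$.
\end{newenum}
The conditional probability that one of these events occurs for some $P$ is at most
$$
\sum_{q^e>Q}3q^{6e/5}\left(2q^{-3e}+6q^{-9e/5}+4q^{-3e/2}\right)\le 36\sum_{q^e>Q}q^{-3e/10}.
$$
Fix $Q$ so that this is at most $1/2$ for all $q$. For large $d$, the bound \eqref{highrank} is smaller than $\frac12\Prob(\Omega)$. This proves the lemma.
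\end{proof}

Next, we find divisor classes of large genus. The computation is that of Gruson and Peskine \cite{GP}, except that two of the six blown-up points have to be conjugate.

\begin{lem}\label{cubic}
Let $k$ be a prime field, let $d$ be sufficiently large, and assume that
$$
d^{19/10}\le g\le d(d-3)/6+1.
$$
Then there are a smooth cubic surface $X\subset\PP^3_k$ and a line bundle $D$ on $X$ of degree $d$ and arithmetic genus $g$ such that $D-nH$ is very ample for $n=\lfloor d^{9/10}/2\rfloor$.
\end{lem}

\begin{proof}
Let $P_1,\dots,P_4\in\PP^2(k)$ be the three coordinate points and $(1:1:1)$. The line $x+y=z$ contains none of them. We claim that it has a pair $P_5,P_6$ of conjugate quadratic points lying on no smooth $k$-conic through $P_1,\dots,P_4$. For $k=\FF_p$ there are $(p^2-p)/2$ such pairs and only $p-2$ such conics, and each conic contains at most one pair. For $k=\QQ$, lift a good pair from $\FF_2$. No three of the six points are collinear, since $P_5$ lies on only one $k$-line, and the six do not lie on a conic. Their blow-up $X$ is therefore a smooth cubic surface. Let $\Lambda$ be the class of a line of $\PP^2$, and let $E_1,\dots,E_6$ be the exceptional curves.

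For integers $\ell,t,\alpha_2,\dots,\alpha_6$ with $\alpha_5=\alpha_6$, the divisor
$$
D=\ell\Lambda-(\ell-2t)E_1-\sum_{i=2}^6(t-\alpha_i)E_i
$$
is defined over $k$. By adjunction, it has degree $d$ and arithmetic genus $g$ if and only if
\begin{equation}\label{cubiceq}
2\ell=d+3t-\sum\alpha_i\quad\text{and}\quad \sum\alpha_i^2=\psi(t)-2g,
\end{equation}
where $\psi(t)=2td-3t^2-d+2$. At the integer nearest to $d/3$, the value of $\psi$ is $\lfloor d^2/3-d+2\rfloor\ge2g$. Let $t$ be the least non-negative integer with $\psi(t)\ge2g$, and put $R=\psi(t)-2g$. Then
$$
d^{9/10}\le g/d\le t\le (d+1)/3\quad\text{and}\quad 0\le R\le2d.
$$
By the three-square theorem, $R$ or $R-2$ is a sum of three squares. Hence we can write $R=\alpha_2^2+\alpha_3^2+\alpha_4^2+2\alpha_5^2$. Since $\sum\alpha_i\equiv R\equiv d+t\pmod 2$, the first equation of \eqref{cubiceq} determines an integer $\ell$.

Up to an error $O(\sqrt d)$, the intersection number of $D$ with each of the $27$ lines is $t$, $(d-t)/2$ or $d-2t$. All of these are at least $t-1$. Thus $D-nH$ is positive on every line, and it is very ample by \cite[V.4.11]{H1}.
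\end{proof}

For smaller genera we use another surface. Let $k$ be a prime field. Then $\PP^2_k$ has at least $7$ rational points and at least $22$ closed points of degree $3$. Let $X'$ be the blow-up of $6$ rational points and $20$ closed points of degree $3$, with exceptional divisors $E_1,\dots,E_6$ and $E'_1,\dots,E'_{20}$. A class
$$
\ell\Lambda-\sum m_iE_i-\sum\mu_jE'_j
$$
is globally generated whenever
\begin{equation}\label{gg}
m_i\ge0,\qquad \mu_j\ge0,\qquad \ell\ge\sum m_i+3\sum\mu_j.
\end{equation}
Indeed, over $\kb$ it is a sum of copies of $\Lambda$ and of pencils of lines through the blown-up points. The ideal of the $66$ geometric points is generated in degree at most $66$. Hence
$$
H=100\Lambda-\sum E_i-\sum E'_j
$$
is very ample, and $H^2\le10^4$.

\begin{lem}\label{aux}
Let $g$ be sufficiently large, and assume that $g\le d^{19/10}$. Put $n=\lfloor\sqrt g/100\rfloor$. Then there are line bundles $D$ and $L$ on $X'$ such that
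\begin{newenum}
\item $D$ has arithmetic genus $g$, $D-nH$ is globally generated, and $D\cdot H\le15000n$,
\item $D\cdot L=d$, and $L$ is $\lceil d^{1/21}\rceil$-separating.
\end{newenum}
\end{lem}

\begin{proof}
Put $M=3\lceil n^{1/21}\rceil$. We take
$$
D=\ell\Lambda-\sum_{i=1}^6(n+x_i)E_i-\sum_{j=1}^{20}(n+y_j)E'_j,
$$
where $x_5=0$, $x_6=1$ and $y_j=M^j/3=o(n)$. The integers $\ell,x_1,\dots,x_4$ remain to be chosen. Put
$$
T=5\binom n2+\binom{n+1}2+3\sum_{j=1}^{20}\binom{n+y_j}2=(33+o(1))n^2
$$
and $R=\binom{\ell-1}2-T-g$. If $a=\sum_{i\le4}x_i^2$ and $b=\sum_{i\le4}x_i$, then $D$ has arithmetic genus $g$ exactly when
\begin{equation}\label{auxeq}
a=2R-(2n-1)b.
\end{equation}

Let $\ell$ be the least positive integer for which $R\ge n^{7/4}$. Then $\ell^2=(20066+o(1))n^2$, so that $141n\le\ell\le142n$ and $R=n^{7/4}+O(n)$. Let $b$ be the least odd positive integer for which the number $a$ defined by \eqref{auxeq} is at most $b^2/3$. Then $a$ is odd and $b=(1+o(1))n^{3/4}$. By minimality,
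$$
a>(b-2)^2/3-4n>b^2/4 .
$$
Cauchy's lemma now provides $x_1,\dots,x_4\ge0$. Since $\ell-100n\ge41n$ and $\sum x_i+3\sum y_j=o(n)$, the class $D-nH$ satisfies \eqref{gg}. Finally, $\delta:=D\cdot H\le100\ell$. This proves (1).

Write $d=u\delta+\rho$ with $0\le\rho<\delta$. Since $\delta<M^{21}$, we have $\rho=\sum_{j=0}^{20}\rho_jM^j$ with $0\le\rho_j<M$. Define
$$
L=uH+\rho_0(E_6-E_5)+\sum_{j=1}^{20}\rho_j(E'_j-3E_5).
$$
As $D\cdot(E_6-E_5)=1$ and $D\cdot(E'_j-3E_5)=M^j$, we get $D\cdot L=d$. From $n\le d^{19/20}$ it follows that $u\gg d^{1/20}$ and $M\ll d^{19/420}=o(u)$. Therefore $L-\lfloor u/2\rfloor H$ satisfies \eqref{gg}, and (2) follows from Lemma \ref{sep}.
\end{proof}

The last lemma is Halphen's bound. We include the classical argument by plane sections, which in large degree works in every characteristic.

\begin{lem}\label{bound}
Let $d$ be sufficiently large. If a curve $C\subset\PP^3_{\kb}$ of degree $d$ and genus $g$ lies on no surface of degree at most $2$, then $g\le d(d-3)/6+1$.
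\end{lem}

\begin{proof}
Let $s\ge3$ be the least degree of a surface containing $C$. Such a surface is integral, and $s=O(\sqrt d)$ because $h^0(\cO_C(j))\le jd+1$. A general plane cuts the surface in an integral, possibly singular, plane curve $Y$, and it cuts $C$ in a scheme $\Gamma\subset Y$ of length $d$. Let $h$ be the Hilbert function of $\Gamma$. Summing the inequalities $h^0(\cO_C(j))-h^0(\cO_C(j-1))\ge h(j)$ gives
\begin{equation}\label{castelnuovo}
g\le\sum_{j\ge1}(d-h(j)).
\end{equation}

If $j<d/s$, every form of degree $j$ that vanishes on $\Gamma$ vanishes on $Y$. So in this range $h(j)\ge sj-s^2/2$, and $h(j)=3j$ if $s=3$ and $j\ge1$. For all $j$, duality on $Y$ gives
$$
d-h(j)\le\dim\operatorname{Hom}(\cI_{\Gamma/Y}(j),\omega_Y).
$$
A non-zero homomorphism is injective. Comparing Euler characteristics, we see that the right side is $0$ if $sj-d>s(s-3)$, and at most $1$ if $sj-d=s(s-3)$.

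For $s\ge4$, the bound \eqref{castelnuovo} now gives $g\le d^2/8+O(d^{3/2})$, which suffices. For $s=3$, it gives $g\le d(d-3)/6+1$ if $3\mid d$, and $g\le(d-1)(d-2)/6$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{bertini}}\label{secbertini}

\begin{proof}[Proof of Theorem \ref{bertini}]
The bundle $D$ is very ample, so all members of $|D|$ are geometrically connected. If $k$ is infinite, the classical Bertini theorem applies. Assume from now on that $k=\FF_q$ has characteristic $p$. The integer $n$ is taken to be large in terms of $c$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, at a rate depending only on $c$.

Replacing $\PP^N$ by the span of $X$, we may assume that $N\le c+1$. Let $x_0,\dots,x_N$ be the coordinates. We use the standard bound
\begin{equation}\label{points}
\#X(\FF_{q^e})\le c\cdot\#\PP^2(\FF_{q^e})\le2cq^{2e}.
\end{equation}
Put $\delta=D\cdot H$, so that $n\le\delta\le n^{9/8}$, and put $A=K_X+2D+2H$. The Hodge index theorem gives $D^2\le\delta^2$. Over $\kb$, a general member of $|D|$ is smooth of degree $\delta$, so it has genus at most $\binom{\delta-1}2$. Hence $D\cdot(K_X+D)\le\delta^2$, and similarly $H\cdot(K_X+H)\le c^2$. It follows that
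\begin{equation}\label{degA}
A\cdot H\le3\delta\quad\text{and}\quad A\cdot D\le3\delta^2 .
\end{equation}
For $F,G\in H^0(X,D)$, the expression
\begin{equation}\label{twoform}
(G\,dF-F\,dG)\wedge(x_\alpha\,dx_\beta-x_\beta\,dx_\alpha)
\end{equation}
is a global section of $A$. Its zero set, which may be all of $X$, has degree at most $3\delta$.

A non-zero section of $B$ has multiplicity at most $B\cdot H\le\delta$ at any point. Thus $h^0(B)\le(\delta+1)^2$. Fix a basis of $H^0(X,B)$. A {\em chart} consists of a basis element $s$, a coordinate $x_\alpha$, and two of the affine coordinates $x_\beta/x_\alpha$, called $t_1$ and $t_2$, such that the open set
$$
U=\{s\ne0,\ x_\alpha\ne0,\ dt_1\wedge dt_2\ne0\}\subset X
$$
is non-empty. These sets cover $X$, and there are at most $n^3$ charts. For a given chart we put $G_U=sx_\alpha^n$. Then $G_Uh\in H^0(X,D)$ for every polynomial $h$ of degree at most $n$ in the affine coordinates.

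Let $F\in H^0(X,D)$ be random. We say that $F$ is {\em singular} at a point if it vanishes on the first-order neighbourhood of that point. Put $E=n^{7/5}$. We estimate the probability of a singular closed point of degree $e$ in four cases.\\

\noindent{\bf (Case 1)} $e\le n/10$.

Choose $Q=Q(c)$ so that, for all $q$,
$$
\sum_{q^e>Q}\left(2cq^{-e}+cq^{-e/5}\right)\le\frac12 .
$$
By \eqref{points}, there are at most $4cQ^2$ geometric points whose degree $e$ satisfies $q^e\le Q$. Let $\Omega$ be the event that $F$ vanishes at none of them. By Lemma \ref{sep}, $\Prob(\Omega)\ge2^{-4cQ^2}$.

Let $P$ be a closed point of degree $e\le n/10$ with $q^e>Q$. Conditionally on $\Omega$, the restriction of $F$ to the first-order neighbourhood of $P$ is uniformly distributed. So $F$ is singular at $P$ with probability $q^{-3e}$, and it vanishes at $P$ with probability $q^{-e}$. By \eqref{points}, the conditional probability of a singular point of degree $e$ is at most $2cq^{-e}$. By Markov's inequality, that of more than $3q^{6e/5}$ geometric zeros of degree $e$ is at most $cq^{-e/5}$. Therefore, with probability at least
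\begin{equation}\label{low}
2^{-4cQ^2-1},
\end{equation}
the section $F$ has, for every $e\le n/10$, no singular point of degree $e$ and at most $3q^{6e/5}$ geometric zeros of degree $e$.\\

\noindent{\bf (Case 2)} $n/10<e\le E$.

Put $j=\lfloor n^{9/20}\rfloor$ and $i=\lfloor n/(3j)\rfloor$. Then $ij^2/4>E$ and $2ij+1\le n$. For each closed point $P$ of degree in this range, fix a chart containing it. Call $P$ {\em special} if some non-zero $\varphi\in k[t_1,t_2]$ of degree at most $j$ vanishes at $P$.

First assume that $P$ is not special. Let $W\subset k(P)$ be the space of values at $P$ of the polynomials of degree at most $j$ in all the affine coordinates. It contains $1$, it generates $k(P)$, and $\dim W\ge j^2/2$. Since $ij^2/4>e$, Lemma \ref{growth} shows that $W^i=k(P)$. Hence, for each geometric point $y$ of $P$, there is a polynomial $h_y$ over $\kb$ of degree at most $ij$ that equals $1$ at $y$ and $0$ at the other conjugates of $y$. The sections
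$$
G_Uh_y^2,\qquad G_Uh_y^2t_1,\qquad G_Uh_y^2t_2
$$
span the first-order jets at $y$ and are singular at the other conjugates. Thus $F$ is singular at $P$ with probability exactly $q^{-3e}$. By \eqref{points}, the non-special points contribute at most $\sum_{e>n/10}2cq^{-e}=o(1)$.

Next assume that $P$ is special, and take $\varphi$ of least degree. As $k$ is perfect and $\varphi$ is not a $p$-th power, one of its partial derivatives is a non-zero polynomial. By minimality this derivative does not vanish at $P$. So $d\varphi\wedge dt_\nu\ne0$ at $P$ for some $\nu\in\{1,2\}$.

Now fix a chart, a non-zero $\varphi$ of degree at most $j$, and $\nu$. Let $Y\subset X$ be the zero set of $x_\alpha^j\varphi$. It has dimension $1$ and degree at most $cj\le\delta$. Let $S$ be the set of geometric points of $Y\cap U$ of degree larger than $n/10$ at which $d\varphi\wedge dt_\nu\ne0$. Write
$$
F=F_0+G_U\,\varphi\, h,
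$$
where $F_0$ is a random section of $D$ and $h$ is an independent random polynomial of degree at most $n-j$. Then $F$ is still uniformly distributed. Let $W_0$ be the zero set of $F_0$, and let $W_1$ be the zero set of the section
$$
G_U^2x_\alpha^2\,d(F/G_U)\wedge dt_\nu,
$$
which has the form \eqref{twoform}. A singular point of $F$ in $S$ lies in $W_0\cap W_1$. At a point $y\in S$ we have
$$
d(F/G_U)\wedge dt_\nu=d(F_0/G_U)\wedge dt_\nu+h(y)\,d\varphi\wedge dt_\nu .
$$
Thus, once $F_0$ is given, the condition $y\in W_1$ determines $h(y)$. By Lemma \ref{sep}, we may apply Lemma \ref{sieve} with $r=1$, $\Delta=3\delta$ and $\varepsilon=q^{-n/10}$. Summing over the charts, $\varphi$ and $\nu$, we find that the special points contribute at most
$$
2n^3\,q^{(j+1)(j+2)/2}\cdot2(3\delta)^2q^{-n/10}=o(1).
$$

\noindent{\bf (Case 3)} $e>E$ and $p\le n^{9/10}$.

Here we use Poonen's decoupling by $p$-th powers. Put $m=\lfloor(n-1)/p\rfloor\ge n^{1/10}/2$. Fix a chart, and let $S$ be the set of geometric points of $U$ of degree larger than $E$. Write
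$$
F=F_0+G_U\left(h_1^pt_1+h_2^pt_2+h_3^p\right),
$$
where the section $F_0$ and the polynomials $h_1,h_2,h_3$ of degree at most $m$ are independent and random. Let $\partial_1,\partial_2$ be the derivations on $U$ dual to $dt_1,dt_2$. Then
$$
\partial_\nu(F/G_U)=\partial_\nu(F_0/G_U)+h_\nu^p\qquad(\nu=1,2).
$$
Fix $F_0$. At a point $y\in S$, the three conditions
$$
\partial_1(F/G_U)=0,\qquad\partial_2(F/G_U)=0,\qquad F=0
$$
determine $h_1(y)$, $h_2(y)$ and $h_3(y)$ in turn. The first two are cut out on $U$ by sections of the form \eqref{twoform}, which depend only on $h_1$ and on $h_2$, respectively. We apply Lemma \ref{sieve} with $Y=X$, $r=2$, $\Delta=3\delta$ and $\varepsilon=q^{-m}$. The probability in this case is at most $n^3\cdot3(3\delta)^3q^{-m}=o(1)$.\\

\noindent{\bf (Case 4)} $e>E$ and $p>n^{9/10}$.

If the singular locus of $F$ is infinite, then it contains a positive-dimensional closed $k$-subvariety of degree at most $\delta$. Cutting by coordinate hyperplanes, we find a singular closed point of degree at most $\delta\le E$, which is covered by Cases 1 and 2. So it suffices to bound the probability $\pi$ that the singular locus of $F$ is finite and contains a point of degree larger than $E$.

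Call a pair $(F,G)$ of sections of $D$ {\em bad} if the singular locus of $F$ is finite and has more than $E$ geometric points at which $G\neq0$. A random $G$ vanishes at a given closed point with probability at most $1/2$. Hence a random pair is bad with probability at least $\pi/2$. We claim that, for any $F_0$ and $G$,
\begin{equation}\label{pencil}
\#\{\lambda\in k\mid (F_0+\lambda G,\,G)\text{ is bad}\}\le18\delta^2/E .
\end{equation}

We may assume that $G\ne0$. Put $f=F_0/G$. On the open set where $G\neq0$, the singular points of $F_0+\lambda G$ are given by $f=-\lambda$ and $df=0$. If $df$ vanishes identically, this set is empty or infinite, and no pair is bad. Otherwise, let $Z\ne X$ be the zero set of $G\,dF_0-F_0\,dG$. It is the common zero set of the sections \eqref{twoform} formed with $F_0$ and $G$. Choose one of them that is not zero, with divisor $Z_0\supset Z$. For each component of $Z_0$ not contained in $Z$, choose another one that does not vanish on that component. By \eqref{bezout} and \eqref{degA}, $Z$ has at most $9\delta^2$ isolated points. Moreover, its one-dimensional components $\Gamma$ satisfy
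$$
\sum_\Gamma D\cdot\Gamma\le D\cdot Z_0\le3\delta^2 .
$$

Let $\lambda$ give a bad pair, and let $\Gamma$ be a one-dimensional component of $Z$ on which $G$ is not identically zero. Then $f$ is not identically $-\lambda$ on $\Gamma$. If $f$ is not constant on $\Gamma$, it defines a map of degree at most $D\cdot\Gamma$ from the normalization of $\Gamma$ to $\PP^1$. This map is inseparable since its differential is zero, so each of its fibres has at most $D\cdot\Gamma/p$ points. Hence the one-dimensional components account for at most $3\delta^2/p\le3n^{27/20}<E/2$ of the singular points at which $G\ne0$. It follows that $f=-\lambda$ at more than $E/2$ isolated points of $Z$. This proves \eqref{pencil}.

If $F_0$, $G$ and $\lambda$ are independent and random, then $(F_0+\lambda G,G)$ is a random pair. Therefore
$$
\pi\le\frac{36\,\delta^2}{qE}\le36\,n^{9/4-9/10-7/5}=36\,n^{-1/20}=o(1).
$$

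For large $n$, the probabilities in Cases 2, 3 and 4 add up to less than \eqref{low}. Thus some $F$ defines a smooth curve $C$ that has at most $3q^{6e/5}$ points of degree $e$ for every $e\le n/10$. For $e>n/10$, the Weil bound gives
$$
\#C(\FF_{q^e})\le q^e+1+\delta^2q^{e/2}\le3q^e .
$$
Hence $C$ is sparse, and the theorem is proved.
\end{proof}

\section{Degrees and genera of space curves}\label{secmain}

We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
To see that the conditions are necessary, we may extend the field to $\kb$. A plane curve satisfies (1), and a curve on a smooth quadric or on a quadric cone satisfies (2); see \cite[IV.6.4.1]{H1}. Every other curve of large degree satisfies (3) by Lemma \ref{bound}.

For the converse, we may assume that $k$ is a prime field. Fix an absolute constant $g_0$ such that, for all $g\ge g_0$, Lemma \ref{aux} applies and its integer $n$ satisfies $n\ge n_0(10^4)$ and $15000n\le n^{9/8}$. Let $d$ be sufficiently large, and let $g$ satisfy (1), (2) or (3).\\

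\noindent{\bf (Case 1)} $g<g_0$.

If $\operatorname{char}k=2$, let $C$ be the smooth model of $y^2+y=x^{2g+1}$. Otherwise, let $C$ be the smooth model of $y^2=f(x)$, where $f\in k[x]$ is irreducible of degree $2g+1$. The curve $C$ has genus $g$ and a rational point $P$ at infinity. If $k=\FF_q$, then $\#C(\FF_{q^e})\le2(q^e+1)$, so $C$ is sparse. By the Riemann--Roch theorem, $\cO_C(dP)$ is $(d-2g)$-separating. Lemma \ref{embed} embeds $C$ in $\PP^3_k$ with degree $d$.\\

\noindent{\bf (Case 2)} $g_0\le g\le d^{19/10}$.

Let $D$ and $L$ be the line bundles on $X'$ given by Lemma \ref{aux}. By Theorem \ref{bertini}, $|D|$ contains a curve $C$, which is sparse if $k$ is finite. It has genus $g$. The bundle $L|_C$ has degree $d$ and is $\lceil d^{1/21}\rceil$-separating. Again Lemma \ref{embed} gives the required embedding.\\

\noindent{\bf (Case 3)} $d^{19/10}<g\le d(d-3)/6+1$.

Let $X$, $D$ and $n$ be as in Lemma \ref{cubic}. Since $n^{9/8}\gg d^{81/80}$, we have $D\cdot H=d\le n^{9/8}$. Theorem \ref{bertini} with $c=3$ gives a curve of degree $d$ and genus $g$ on $X\subset\PP^3_k$.\\

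\noindent{\bf (Case 4)} $g>d(d-3)/6+1$.

If (1) holds, apply Theorem \ref{bertini} to a plane, with $n=d$ and $B=0$. If (2) holds with $a\le b$, then $ad\ge ab=g+d-1>d^2/6$, so that $a>d/6$. Apply Theorem \ref{bertini} to the quadric $\PP^1\times\PP^1\subset\PP^3_k$, with $n=a$ and $B=\cO(0,b-a)$. This gives a curve of type $(a,b)$, which has degree $d$ and genus $g$.\\

None of the lower bounds imposed on $d$ depends on $k$. This completes the proof.
\end{proof}

\end{document}
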